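# Planar graphs need not have an induced outerplanar subgraph on two thirds of their vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borradaile, Le and Sherman-Bennett conjectured that every planar graph on n vertices has an induced outerplanar subgraph on at least 2n/3 vertices. Enami, Matsumoto and Yashima proposed the weaker conjecture with "K₄-minor-free" in place of "outerplanar". We disprove both with one planar graph on 29 vertices. We also lower the best known upper bound on the guaranteed fraction from 2/3 to 11/17 for outerplanar subgraphs, and to 15/23 for K₄-minor-free subgraphs. The construction adapts the restricting edges from Makarov's counterexample to the Albertson–Berman conjecture. The proofs use no computation.

## 1. Introduction

All graphs are finite and simple. Let $s_o(G)$ be the largest order of an induced outerplanar subgraph of $G$. Let $s_{K_4}(G)$ be the largest order of an induced subgraph with no $K_4$ minor, or equivalently of treewidth at most 2. Outerplanar graphs have neither a $K_4$ minor nor a $K_{2,3}$ minor, so $s_o(G)\le s_{K_4}(G)$. Define

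$$c_o=\inf_G \frac{s_o(G)}{|V(G)|},\qquad c_{K_4}=\inf_G \frac{s_{K_4}(G)}{|V(G)|},$$

where $G$ ranges over the nonempty planar graphs. The octahedron shows that $c_o\le c_{K_4}\le 2/3$. This bound was conjectured to be exact.

**Conjecture A** (Borradaile, Le and Sherman-Bennett [2]). Every planar graph $G$ on $n$ vertices satisfies $s_o(G)\ge 2n/3$.

**Conjecture B** (Enami, Matsumoto and Yashima [6]). Every planar graph $G$ on $n$ vertices satisfies $s_{K_4}(G)\ge 2n/3$.

A graph of treewidth at most 2 has an induced forest on two thirds of its vertices (see [6], and [7] for outerplanar graphs). Either conjecture would therefore give every planar graph an induced forest on $4n/9$ vertices, improving Borodin's long-standing bound of $2n/5$ [1].

### Previous results

- The best known lower bound is $c_o\ge 11/21$, due to Bose, Dujmović, Houdrouge, Morin and Odak [3]. To our knowledge, the best upper bound on both constants was $2/3$; see [5, 6].
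- Conjecture A holds for 2-outerplanar graphs. This was stated in [2]. D'Elia and Frati [5] found a flaw in that proof and gave a new one.
- If the subgraph must be outerplane in a fixed embedding of $G$, then the fraction can be asymptotically as small as $11/18$ [6]. This does not bound $s_o$ from above, and [6] leaves both conjectures open.
- The Albertson–Berman conjecture, that planar graphs have induced forests on half of their vertices, was disproved independently by Jung [8] and Makarov [9]. Cames van Batenburg, Goedgebeur and Jooken [4] lowered the forest ratio to $25/52$. For our constants this implies only the bound $\frac32\cdot\frac{25}{52}$, which exceeds $2/3$.

### New results

**Theorem 1.** There is a planar graph $G_1$ on 29 vertices with
$$s_o(G_1)=s_{K_4}(G_1)=19<\tfrac23\cdot 29 .$$
Hence Conjectures A and B are both false.

**Theorem 2.** For every $k\ge1$ there is a planar graph $G_k$ on $17k+12$ vertices with $s_o(G_k)=11k+8$. Hence $c_o\le 11/17$.

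**Theorem 3.** There is a planar graph $H$ on 46 vertices with $s_{K_4}(H)=30$. Hence $c_{K_4}\le 15/23$.

Both parameters are additive over disjoint unions, and neither increases when edges are added. So both conjectures fail by a linear term, even for triangulations.

### The method

Makarov [9] starts from a graph that attains the conjectured ratio exactly and has a *restricting edge*: an edge at least one of whose ends lies in every optimal solution. He then glues three copies along the edges of a triangle.

We find a 12-vertex graph $T$ with restricting edges for our problems (Lemma 5). Gluing three copies along a triangle and counting as in [9] gives 11 deletions among 33 vertices, which is not enough. Instead we use the surviving end of a restricting edge as a vertex that cannot be deleted. This vertex forces six deletions in an attached block of 17 vertices (Lemma 6). In the outerplanar problem the block contains a new restricting edge, so the step can be repeated.

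## 2. The construction

### Stacks

A *layer* is an ordered pair of distinct vertices. We write $A=(a_1,a_2)$, $B=(b_1,b_2)$, and so on, and we also treat layers as sets. The *stack* on disjoint layers $L_0,L_1,\dots,L_r$ has the following edges:

- all four edges between $L_j$ and $L_{j+1}$, for $0\le j<r$;
- the edge from the $i$-th vertex of $L_j$ to the $i$-th vertex of $L_{j+2}$, for $i=1,2$ and $0\le j<r-1$.

Reversing the order of the layers gives the same graph. Two consecutive layers $C,D$ span the 4-cycle $c_1d_1c_2d_2$, which we denote by $\langle C,D\rangle$.

Suppose that $\langle C,D\rangle$ bounds a face of a plane graph. The next layer $E$ can be drawn inside this face. First add $e_1$, adjacent to $d_1,c_1,d_2$. Then, in the face $e_1d_1c_2d_2$, add $e_2$, adjacent to $d_1,c_2,d_2$. Now $\langle D,E\rangle$ bounds a face. By induction:

> **(P)** A stack, together with the edge joining the two vertices of its last layer, can be drawn without crossings in a disc bounded by $\langle L_0,L_1\rangle$.

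### Caps

A *cap on $(B,Y)$* is a stack $B,Y,X,A,P$ together with the edge $p_1p_2$. Explicitly, its edges are

$$b_iy_j,\ \ y_ix_j,\ \ x_ia_j,\ \ a_ip_j\quad(i,j\in\{1,2\}),\qquad b_ix_i,\ \ y_ia_i,\ \ x_ip_i\quad(i\in\{1,2\}),\qquad p_1p_2 .$$

Its *boundary* is $\langle B,Y\rangle$, its *interior* is the six-vertex set $I=X\cup A\cup P$, and its *tip* is $P$.

### The graph T

Let $T$ be the stack $Q,B,Y,X,A,P$ together with the edges $p_1p_2$ and $q_1q_2$. It has 12 vertices. It is planar by (P), with $q_1q_2$ drawn outside the disc.

The graph $T$ contains the two caps $B,Y,X,A,P$ and $A,X,Y,B,Q$. Their interiors partition $V(T)$, and reversing the stack exchanges them.

### Blocks

A *block* $N$ is built as follows. Start with a copy of $K_{2,3}$, called the *core*, with parts $B=(b_1,b_2)$ and $\{u,v,w\}$. Add two caps with disjoint new interiors:

- a *first cap* on $(B,(u,v))$, with interior $I=X\cup A\cup P$;
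- a *second cap* on $(B,(u,w))$, with interior $I'=X'\cup A'\cup P'$.

A block has $5+6+6=17$ vertices. Its *output* is the tip $P$ of its first cap.

Let $Z=(z_1,z_2)$ be a pair of adjacent vertices in a graph $G$. To *attach a block at $Z$*, take a new block and add the six edges

$$z_iv,\quad z_iw,\quad z_ib_i\qquad(i=1,2).$$

This operation preserves planarity. Indeed, the core has three faces, bounded by $b_1ub_2v$, $b_1ub_2w$ and $b_1vb_2w$. By (P), we can draw the two caps in the first two faces. In the third face we can draw the stack $B,(v,w),Z$ and the edge $z_1z_2$. Thus the graph induced by $V(N)\cup Z$ is planar. It meets $G$ exactly in the edge $z_1z_2$, and gluing two planar graphs along an edge gives a planar graph.

### The examples

Let $G_0=T$, and let $P_0$ be its layer $P$. For $j\ge1$, obtain $G_j$ from $G_{j-1}$ by attaching a block $N_j$ at $P_{j-1}$, and let $P_j$ be the output of $N_j$. Then $G_k$ is planar and has $17k+12$ vertices.

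Obtain $H$ from $T$ by attaching one block at $P$ and another at $Q$. Then $H$ is planar and has 46 vertices.

## 3. Counting deletions

Throughout this section, $G$ is a graph and $S\subseteq V(G)$ is a set such that **$G-S$ has no $K_4$ minor**. Vertices in $S$ are *deleted* and all others are *kept*. A path or cycle is *kept* if all its vertices are kept. For a layer $L$, put

$$\delta(L)=\begin{cases}1&\text{if }L\subseteq S,\\0&\text{otherwise.}\end{cases}$$

A cycle, together with a vertex outside it that has three neighbours on it, contains a subdivision of $K_4$. This gives the following rule.

> **Wheel rule.** A kept vertex cannot have three neighbours on a kept cycle that does not contain it.

For a cap contained in $G$, define its *reduced cost* by

$$r=|S\cap I|-\delta(P)=|S\cap(X\cup A)|+\min\{1,|S\cap P|\}.$$

**Lemma 4.** Every cap in $G$ has the following properties.

1. $r\ge1$.
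2. If $r=1$, then $Y\subseteq S$, and there is a kept path $x_1ax_2$ with $a\in A$.
3. Suppose that $r=1$, and that either $\delta(P)=0$ or $G-S$ is outerplanar. Then no kept $b_1$–$b_2$ path avoids $I$.
4. If $r\le2$ and $y_1,y_2$ are kept, then there is a kept $y_1$–$y_2$ path with all internal vertices in $I$.
5. If $r\le 2$, then some vertex of the boundary is deleted.

*Proof.* If $P\subseteq S$, then $r\ge1$, with equality exactly when $S\cap I=P$.

Suppose that $P\not\subseteq S$, so that $r=|S\cap I|$. Each $p_i$ has three neighbours on $\langle X,A\rangle$, and each $x_i$ has three neighbours on $\langle A,P\rangle$. By the wheel rule, $S$ meets each of the four sets

$$X\cup A\cup\{p_i\},\qquad A\cup P\cup\{x_i\}\qquad(i=1,2).$$

The intersection of these four sets is $A$. This proves (1), and shows that $r=1$ only in the following two cases. We prove (2) and (3) in each case.

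*Case (a): $S\cap I$ is a single vertex of $A$.* Let $a$ be the other vertex of $A$. The paths $x_1ax_2$ and $x_1p_1p_2x_2$ are kept, and $a$ is adjacent to every vertex of the second path. By the wheel rule, there is no kept $x_1$–$x_2$ path whose internal vertices all lie outside $I$.

A kept vertex $y_j$ would give such a path, namely $x_1y_jx_2$. So would a kept $b_1$–$b_2$ path avoiding $I$, extended by the edges $x_1b_1$ and $b_2x_2$. This proves (2) and (3).

*Case (b): $S\cap I=P$.* The cycle $\langle X,A\rangle$ is kept, and each $y_j$ has three neighbours on it. Hence $Y\subseteq S$, and (2) holds.

Here $\delta(P)=1$, so in (3) we may assume that $G-S$ is outerplanar. A kept $b_1$–$b_2$ path avoiding $I$ would extend to an $x_1$–$x_2$ path. Together with $x_1a_1x_2$ and $x_1a_2x_2$, it would form a subdivision of $K_{2,3}$ in $G-S$. This is impossible, so (3) holds.

For (4) and (5), let $r\le2$. We may assume that $y_1$ and $y_2$ are kept.

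Suppose that some $x_i$ is kept. Then $y_1x_iy_2$ is the path required in (4). Since $x_i$ has three neighbours on the boundary, the wheel rule gives (5).

Otherwise $X\subseteq S$, and $r\le2$ forces $S\cap I=X$. Then $y_1a_1p_1a_2y_2$ is the path required in (4). The kept vertex $p_2$ has three neighbours on the cycle $y_1a_1p_1a_2y_2b_1$. So $b_1$ is deleted, which gives (5). ∎

The next lemma shows that both $p_1p_2$ and $q_1q_2$ are restricting edges of $T$, and that their penalties add.

**Lemma 5.** If $G$ contains $T$, then
$$|S\cap V(T)|\ge 4+\delta(P)+\delta(Q).$$

*Proof.* Let $r_P$ and $r_Q$ be the reduced costs of the caps of $T$ with tips $P$ and $Q$. Their interiors partition $V(T)$, so we must show that $r_P+r_Q\ge4$.

Suppose that $r_P+r_Q\le3$. By Lemma 4(1) and symmetry, we may assume that $r_P=1$ and $r_Q\le2$. By Lemma 4(2), $Y\subseteq S$ and there is a kept path $x_1ax_2$ with $a\in A$. Since

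$$r_Q=|S\cap(Y\cup B)|+\min\{1,|S\cap Q|\}\le 2,$$

all of $B\cup Q$ is kept. But then $q_2$ has three neighbours $b_1,b_2,q_1$ on the kept cycle $b_1x_1ax_2b_2q_1$. This contradicts the wheel rule. ∎

**Lemma 6.** Suppose that $G$ contains a block $N$ attached at $Z$, with output $P$. Then

$$|S\cap V(N)|\ge 6-\delta(Z). \tag{i}$$

If $G-S$ is outerplanar, then

$$|S\cap V(N)|\ge 6-\delta(Z)+\delta(P). \tag{ii}$$

*Proof.* Let $m$ be the number of deleted core vertices. We assign costs $c$ and $c'$ to the first and second caps.

- To prove (i), let $c=|S\cap I|$ and $c'=|S\cap I'|$.
- To prove (ii), let $c$ and $c'$ be the reduced costs.

In both settings it suffices to show that $m+c+c'\ge6-\delta(Z)$.

In both settings the cost of a cap is at least its reduced cost, and so is at least 1. Parts (4) and (5) of Lemma 4 apply to any cap of cost at most 2. Parts (2) and (3) apply to any cap of cost 1. For (3) in the first setting, note that a cap with only one deleted interior vertex does not have its whole tip deleted.

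Assume that $m+c+c'\le5$. We show that equality holds and that $Z\subseteq S$.

*Case 1: $c=c'=1$.* By Lemma 4(2), the vertices $u,v,w$ are deleted. Since $m\le3$, both $b_1$ and $b_2$ are kept. Lemma 4(2) for the second cap now gives a kept path $b_1x_1'a'x_2'b_2$ with $a'\in A'$. This path avoids $I$, contradicting Lemma 4(3) for the first cap.

*Case 2: exactly one of $c,c'$ equals 1.* By the symmetry exchanging $v$ with $w$ and the two caps, assume that $c=1$ and $c'\ge2$. Then $u$ and $v$ are deleted. Since $m\le2$, the path $b_1wb_2$ is kept. This again contradicts Lemma 4(3).

*Case 3: $c,c'\ge2$.* At least one cap has cost exactly 2, so Lemma 4(5) gives $m\ge1$. Hence $m=1$ and $c=c'=2$, and the sum equals 5. By Lemma 4(5), the single deleted core vertex lies on the boundaries of both caps. It is therefore $u$, $b_1$ or $b_2$.

Suppose that some $z_i$ is kept.

- If $u$ is deleted, then the cycle $b_1vb_2w$ is kept. The vertex $z_i$ has three neighbours $v,b_i,w$ on it, contradicting the wheel rule.
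- If one vertex of $B$ is deleted, let $b$ be the other. Lemma 4(4) gives a kept $u$–$v$ path through $I$ and a kept $u$–$w$ path through $I'$. Together with $vz_iw$, they form a kept cycle that contains $u,v,w$ and avoids $b$. Since $b$ is adjacent to $u,v,w$, this contradicts the wheel rule.

Thus $Z\subseteq S$, as required. ∎

## 4. Proofs of the theorems

### Upper bounds

Suppose that $G_1-S$ has no $K_4$ minor. Lemmas 5 and 6(i) give

$$|S|\ge\bigl(4+\delta(P_0)\bigr)+\bigl(6-\delta(P_0)\bigr)=10 .$$

Thus $s_o(G_1)\le s_{K_4}(G_1)\le19$. This already disproves both conjectures.

Suppose that $G_k-S$ is outerplanar. Lemmas 5 and 6(ii) give

$$|S|\ge 4+\delta(P_0)+\sum_{j=1}^k\bigl(6-\delta(P_{j-1})+\delta(P_j)\bigr)=6k+4+\delta(P_k).$$

Thus $s_o(G_k)\le(17k+12)-(6k+4)=11k+8$.

Suppose that $H-S$ has no $K_4$ minor. Lemmas 5 and 6(i) give

$$|S|\ge\bigl(4+\delta(P)+\delta(Q)\bigr)+\bigl(6-\delta(P)\bigr)+\bigl(6-\delta(Q)\bigr)=16 .$$

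Thus $s_{K_4}(H)\le30$.

### The bounds are attained

We use four deletion sets, each of which leaves an outerplanar graph.

**(α)** In $T$, delete the five vertices of $P\cup X\cup\{b_1\}$. What remains is the path $y_1q_1q_2y_2$, the vertex $b_2$ adjacent to all of this path, and the pendant vertices $a_1,a_2$.

**(β)** In $T$, delete the six vertices of $P\cup Q\cup X$. What remains is the 4-cycle $\langle B,Y\rangle$ with two pendant vertices.

**(γ)** In a block, delete the five vertices $u,x_1,a_1,x_1',a_1'$. What remains is the 4-cycle $b_1vb_2w$ with two strips of triangles. One strip consists of
$$b_2vx_2,\quad vx_2a_2,\quad x_2a_2p_2,\quad a_2p_2p_1,$$
and is glued to the 4-cycle along $b_2v$. The other is the corresponding strip in the second cap, glued along $b_2w$.

**(η)** In a block, delete the six vertices $u,x_1,p_1,p_2,x_1',a_1'$. What remains is the graph from (γ) with $p_1,p_2$ removed and with $a_1$ added as a pendant vertex at $x_2$.

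In $G_k$, use (α) in $T$, (η) in $N_1,\dots,N_{k-1}$, and (γ) in $N_k$. All of $P_0,\dots,P_{k-1}$ are deleted, so no edge between different pieces survives. The remaining graph is therefore outerplanar. We have deleted $5+6(k-1)+5=6k+4$ vertices, so $s_o(G_k)=11k+8$. Taking $k=1$ completes the proof of Theorem 1. Letting $k\to\infty$ gives $c_o\le11/17$ and completes the proof of Theorem 2.

In $H$, use (β) in $T$ and (γ) in both blocks. This deletes 16 vertices and leaves an outerplanar graph. So $s_{K_4}(H)=30$, which proves Theorem 3. ∎

## 5. Concluding remarks

**Treewidth.** All our examples have treewidth at most 4. In the drawing procedure for (P), take one bag for each added vertex, consisting of that vertex and the current facial 4-cycle. This gives a path decomposition with bags of size five. For an attached block, join the three resulting decompositions to a bag containing the core. Gluing graphs along an edge does not increase the maximum treewidth.

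For Conjecture B this is best possible: every $n$-vertex graph of treewidth at most 3 has an induced subgraph of treewidth at most 2 on at least $3n/4$ vertices [6].

**What remains open.** We have not determined the two constants. Together with [3], our results give

$$\frac{11}{21}\le c_o\le\frac{11}{17},\qquad c_o\le c_{K_4}\le\frac{15}{23}.$$

We also do not know whether 29 is the smallest order of a counterexample, or whether Conjecture A holds for 4-connected planar graphs.
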